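\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,euscript,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\gS}{{\EuScript S}}
\newcommand{\gZ}{{\EuScript Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\DeclareMathOperator{\Lie}{\mathsf{Lie}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}
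\DeclareMathOperator{\trdeg}{tr.deg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[The Poincar\'e problem for Poisson-commutative subalgebras]{Abelian integrals, the Poincar\'e problem, and Poisson-commutative subalgebras of $\gS(\q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Liouville integrable polynomial Hamiltonian on the dual of a Lie algebra $\q$, possibly with a symmetry algebra $\h\subset\q$. Suppose that $H$ is non-degenerate in the sense of Kolmogorov and that its angle variables are abelian integrals of the first kind. We prove that the first integrals of $H$ are generated in degree at most $c\,k$. Here $k$ bounds the degrees of $H$ and of the Casimir functions, and the explicit constant $c$ depends only on the dimension and on the genus of the system. For a Poisson-commutative subalgebra whose generators have independent differentials outside codimension two, we bound the genus as well. If the algebra of integrals is polynomial and the system is algebraically integrable, then the bound becomes small: it is $12$ for quadratic Hamiltonians with two degrees of freedom. No Lax pair or compatible Poisson bracket is assumed.
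\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $\q$ be a finite-dimensional complex Lie algebra and $\h\subset\q$ a subalgebra, possibly zero. A sufficiently large {\it Poisson-commutative} ({\sf PC}) subalgebra of $\gS(\q)^\h$ turns each of its elements into an integrable Hamiltonian. For a reductive $\g$, such subalgebras come from the argument shift method~\cite{MF}. They also come from periodic automorphisms, through the algebras $\gZ(\g,\vartheta)$ of Panyushev and Yakimova~\cite{PY1,PY2}. These constructions start from the symmetric invariants of $\g$, so the degrees of the integrals are known in advance.

The programme of~\cite{PY2} asks how large {\sf PC} subalgebras can be found and which properties they have. This article concerns a question that arises as soon as one wishes to find {\it all\/} of them.

\smallskip
\textbullet\quad If $H$ is integrable, how large can the degrees of its integrals be?
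\smallskip

\noindent
Without a bound, a search for additional integrals, degree by degree, cannot be completed.

For planar vector fields this is the Poincar\'e problem. There is no bound in terms of the degree of the field alone, see e.g.~\cite{LN}. There are bounds under restrictions on the singularities~\cite{Ca}, and Pereira and Svaldi~\cite{PS} found one in terms of the degree and the genus, for non-isotrivial fibrations of genus at least $2$. In these results the trajectories are the level sets of the integral. For an integrable Hamiltonian with $n\ge2$ degrees of freedom, a typical trajectory is a transcendental curve in an $n$-dimensional level set. Even the degree of the foliation by level sets is then unknown. We obtain bounds in this situation, for every $n$.

\subsection{}\label{subs:results}
Let $\BF$ be the fraction field of $\gS(\q)^\h$. Suppose that its Poisson bracket has rank $2n>0$, that $\trdeg\BF=2n+l$, and that $C_1,\dots,C_l\in\gS(\q)^\h$ are algebraically independent Casimir functions. A {\sf PC} subalgebra $\gZ\subset\gS(\q)^\h$ is {\it complete\/} if $\trdeg\gZ=b:=n+l$. Let $K$ be the field of elements of $\BF$ that are algebraic over $\gZ$.

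The Hamiltonian vector fields of $n$ suitable elements of $\gZ$ form a commuting frame on a general level set. The dual frame consists of closed $1$-forms $\alpha_1,\dots,\alpha_n$, and their integrals are the angle variables, up to a linear change.

\begin{df}
We say that $\gZ$ is {\it of the first kind\/} if the $\alpha_i$ are regular on a smooth projective model of a general level set. Then the {\it genus\/} $p$ of $\gZ$ is the dimension of the smallest quotient of the Albanese variety of $\BF/K$ from which all $\alpha_i$ are pulled back.
\end{df}

One has $p\ge n$. Equality means that the system is algebraically completely integrable in the sense of~\cite{AMV}, up to a finite cover of arbitrary degree.

We call $\gZ$ {\it regular\/} if $\gZ=\BC[F_1,\dots,F_b]$, where the $F_i$ are homogeneous and their differentials are linearly independent outside a subset of $\q^*$ of codimension $\ge2$. This is a standard criterion for maximality: a regular $\gZ$ is algebraically closed in $\gS(\q)$ by~\cite[Theorem\,1.1]{PPY}.

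We call $H\in\gZ$ {\it non-degenerate\/} if it satisfies Kolmogorov's condition. That is, the data are defined over $\BR$, the reduced real phase space contains an open family of Liouville tori, and for fixed values of $C_1,\dots,C_l$ the frequencies of $H$ are local coordinates on this family.

Finally, let $m_p$ be the maximum and $M_p$ the least common multiple of the integers $m\ge1$ with $\phi(m)\le2p$, where $\phi$ is Euler's function. Thus $m_1,m_2,m_3,m_4=6,12,18,30$.

\begin{thm}\label{thm:main}
Let $\gZ\subset\gS(\q)^\h$ be a complete {\sf PC} subalgebra of the first kind and of genus $p$. Suppose that it contains a non-degenerate $H$ of degree $d\ge2$. Set
\begin{equation}\label{eq:D}
k=\max\{d-1,\deg C_1,\dots,\deg C_l\},\qquad D=\binom{b+2}{2}\binom{p+2}{2}M_p\,k .
\end{equation}
\begin{itemize}
\item[\sf (i)] The field $K$ is generated by quotients of polynomials of degree at most $D$.
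\item[\sf (ii)] If $\gZ=\BC[F_1,\dots,F_b]$ is regular, then
\[
\sum_{i=1}^b\deg F_i\le D\qquad\text{and}\qquad p\le n-1+\binom{\dim\q+d-2}{d-2}.
\]
Hence the degrees of the $F_i$ are bounded in terms of $\dim\q$ and $k$ alone.
\item[\sf (iii)] Suppose that $p=n$, that $H$ is homogeneous, and that $\gZ=\BC[C_1,\dots,C_l,H_1,\dots,H_n]$ has homogeneous generators and is algebraically closed in $\gS(\q)$. Then $\deg H_j\le m_n(d-1)$ for all $j$.
\end{itemize}
\end{thm}

Parts {\sf (ii)} and {\sf (iii)} have the following consequence for Euler equations.

\begin{cl}
Let $\gZ=\BC[C_1,\dots,C_l,H_1,\dots,H_n]$ be complete, regular and of the first kind. If $\gZ$ contains a non-degenerate quadratic form, then $\deg H_j\le m_n$ for all $j$. For $n=2$, as for $\mathfrak{so}_4$ and $\mathfrak e_3$, the additional integral has degree at most $12$.
\end{cl}

Part {\sf (i)} is a case of Theorem~\ref{thm:bound}, which concerns arbitrary polynomial vector fields. The idea is to push the vector field forward to the Albanese variety of the level sets. N\'eron models show that this `velocity' and its time derivatives have controlled poles. Their Wronskian then yields a nef divisor of bounded degree on the space of level sets, and Kolmogorov's condition makes this divisor big.

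The use of adjoint linear systems together with a bound on denominators follows~\cite{PS}. The numbers $m_n$ occur, for a similar reason, in the work of Argyres--Martone~\cite{AM} and Caorsi--Cecotti~\cite{CC} on scaling dimensions of Coulomb branches.

In Theorem~\ref{thm:bound}, neither the genus nor non-degeneracy can be omitted, see Section~\ref{sect:appl}. We prove nothing about systems whose forms $\alpha_i$ still have poles after reduction, or about the existence of complete subalgebras.

\section{Preliminaries on vector fields and abelian varieties}

\subsection{Degrees}\label{subs:deg}
Let $X=\BC^N$ and $R=\BC[x_1,\dots,x_N]$, where the $x_i$ have positive degrees $w_i$ with $\gcd(w_1,\dots,w_N)=1$. For Lie algebras, $X=\q^*$ and all $w_i=1$. A polynomial vector field $\xi$ has {\it weight\/} $\le k$ if $\deg\xi(g)\le\deg g+k$ for all $g\in R$. The Hamiltonian field of $H\in\gS(\q)$ has weight $\le\deg H-1$.

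Set $\hat X=\Proj R[z]$ with $\deg z=1$, and let $E$ be the divisor at infinity. Then $\ord_Eg=-\deg g$. Fix a homogeneous rational function $u$ of degree $-1$; it is a uniformiser at $E$. If $\xi$ has weight $\le k$, then
\begin{equation}\label{eq:log}
\ord_E\bigl(u^k\xi(g)\bigr)\ge\ord_E g\quad\text{for all } g\in\BC(X).
\end{equation}
Put $\deg dx_i=w_i$. Contraction with the fields $u^{-w_i}\partial/\partial x_i$ shows that the degree of a polynomial differential form does not exceed the order of its pole along $E$.

\subsection{Orders and the Hodge norm}\label{subs:ab}
Let $K$ be a function field over $\BC$ and $A$ an abelian variety over $K$ of dimension $p\ge1$. We regard $A$ as a polarised family $\{A_t\}$ over a smooth variety $B^\circ$ with function field $K$, and shrink $B^\circ$ when necessary. As a real vector space, $\Lie A_t=H_1(A_t,\BR)$, and the latter spaces form a local system. We need three standard facts.

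{\bf (A)} Let $v$ be a divisorial valuation of $K$. Over a finite extension $K'$, the variety $A$ has semi-abelian reduction. The Lie algebra of its N\'eron model is then a lattice in $\Lie A\otimes_KK'$, compatible with further extensions~\cite[7.4]{BLR}. This lattice defines a function $\ord_v$ with rational values on $\Lie A\setminus\{0\}$. It likewise defines $\ord_v$ on the exterior powers of
\[
V=K^{l+1}\oplus\Lie A .
\]
The local monodromy at $v$ is a quasi-unipotent element of $\mathrm{GL}_{2p}(\BZ)$, and the reduction is semi-abelian once the monodromy is unipotent. Hence, for a normalised $v$, all these orders belong to $\frac1{M_p}\BZ$. For $s\in\Lie A$, the number $\exp(2\pi i\ord_vs)$ is an eigenvalue of the monodromy. So the denominator of $\ord_vs$ is at most $m_p$.

{\bf (B)} Over a projective model of a finite extension of $K$, the variety $A$ extends to a semi-abelian scheme~\cite{De2}. The dual of its Lie algebra is a nef vector bundle~\cite{Ka}.

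{\bf (C)} The polarisation gives the Hodge norm on $\Lie A_t\simeq H^{-1,0}\subset H_1(A_t,\BC)$. The flat connection on $H^{-1,0}$ is the sum of the Chern connection and a tensor $\psi$ with values in $H^{0,-1}$, and the curvature is $-\|\psi\|^2$. If $y=0$ is a prime divisor with valuation $v$, then near its general point a rational section $\gamma$ satisfies
\[
\log\|\gamma\|=\ord_v\gamma\cdot\log|y|+O(\log|\log|y||).
\]
We refer to~\cite{Sc}. The summand $K^{l+1}$ of $V$ carries the constant norm.

\begin{lm}\label{lm:nef}
Let $\cG\subset V$ be a $K$-subspace of dimension $r\ge1$ and $0\ne\gamma\in\bigwedge^r\cG$.
\begin{itemize}
\item[\sf (i)] There are a smooth projective model $B$ of $K$ and a nef $\BQ$-divisor $L$ on $B$ such that $v(L)=-\ord_v\gamma$ for all divisorial $v$. The divisor $M_pL$ is integral.
\item[\sf (ii)] The function $\log\|\gamma\|$ is plurisubharmonic on $B^\circ$. If its Levi form vanishes on a tangent vector, then the real subspace $\cG_t\subset\BC^{l+1}\oplus H_1(A_t,\BR)$ has zero derivative along this vector.
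\item[\sf (iii)] If the Levi form is positive definite at some point, then $L$ is big.
\end{itemize}
\end{lm}
\begin{proof}
{\sf (i)} Take a model $B'$ as in {\bf (B)}. We may assume that it is a smooth equivariant model of a Galois extension of $K$ and that the line $\bigwedge^r\cG$ extends to a line subbundle. The dual line bundle is a quotient of a nef bundle. Hence $-\mathrm{div}(\gamma)$ is nef. This divisor computes $-\ord_v\gamma$ for all $v$, since a semi-abelian scheme over a discrete valuation ring is the identity component of the N\'eron model. In particular, it is Galois invariant and descends to a $\BQ$-Cartier divisor on the quotient of $B'$. Let $B$ be a resolution of that quotient and $L$ the pull-back. Integrality follows from {\bf (A)}.

{\sf (ii)} Up to a positive factor, the Levi form equals $\|\psi|_\cG\|^2+\|\mathrm{II}\|^2$, where $\mathrm{II}$ is the second fundamental form of $\cG$. If both terms vanish, then the flat derivative preserves $\cG$.

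{\sf (iii)} Locally on $B$, subtract from $\log\|\gamma\|$ the logarithmic potential of the divisor $-L$. By {\bf (C)}, the difference extends as a plurisubharmonic function across general points of the boundary, hence everywhere. Thus $c_1(L)$ contains a positive current that is smooth and strictly positive on an open set. Then $L$ is big by~\cite[Theorem\,1.2]{Bo}.
\end{proof}

\section{Velocities and a bound for the first integrals}\label{sect:bound}

In this section, no Poisson bracket is needed. We fix the following {\it datum}:
\begin{itemize}
\item a polynomial vector field $\xi$ on $X$ of weight $\le k$, where $k\ge1$;
\item a $\xi$-stable field $\BC\subset\BF\subset\BC(X)$, with field of first integrals $K=\BF^\xi$ and $b=\trdeg K\ge1$;
\item polynomials $C_1,\dots,C_l\in K$ of degree $\le k$, where $l\ge0$;
\item a quotient $A$ of the Albanese variety of $\BF/K$, of dimension $p\ge1$.
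\end{itemize}
The field $K$ is algebraically closed in $\BF$. So $\BF/K$ corresponds to a family of irreducible varieties $Y_t$, $t\in B^\circ$. There are maps $a\colon Y_t\to A_t$, defined up to translation. The {\it velocity\/} is the element
\[
s=da(\xi)\in\Lie A\otimes_K\BF .
\]
Let $S_t\subset\Lie A_t=H_1(A_t,\BR)$ be the complex affine span of the values of $s$ on $Y_t$. If the flow is linear on $A_t$, then $S_t$ is a single point, the frequency vector.

\begin{df}
The datum is {\it non-degenerate\/} if the real-analytic map $t\mapsto(C_1,\dots,C_l,S_t)$, written in a flat frame of $H_1(A_t,\BR)$, is an immersion on a non-empty open set.
\end{df}

Set $\sigma=(1,C_1,\dots,C_l,s)\in V\otimes_K\BF$. The field $\xi$ acts on the second factor. For a prime divisor $\Gamma\subset\hat X$, the restriction of $\ord_\Gamma$ to $K$ is either trivial or a multiple of a divisorial valuation. The lattice from {\bf (A)}, or $V$ itself in the trivial case, defines $\ord_\Gamma$ on $V\otimes_K\BC(X)$ and on its exterior powers.

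\begin{lm}\label{lm:poles}
For all $j\ge0$, we have $\ord_\Gamma(\xi^j\sigma)\ge0$ if\/ $\Gamma\ne E$, and $\ord_E(\xi^j\sigma)\ge-(j+1)k$.
\end{lm}
\begin{proof}
Only the component $s$ needs attention. Set $\eta=\xi$ if $\Gamma\ne E$, and $\eta=u^k\xi$ if $\Gamma=E$. Then $\eta$ kills $K$ and preserves the local ring $\co$ of $\Gamma$. We claim that $\ord_\Gamma da(\eta)\ge0$.

If $K\subset\co$, this is clear, since $a$ is regular at $\Gamma$ by properness.

Otherwise, $K$ contains an element $\varepsilon y^e$, where $y$ is a uniformiser of $\co$, $\varepsilon$ is a unit, and $e>0$. Then $e\,\eta(y)/y=-\eta(\varepsilon)/\varepsilon\in\co$. Hence $\eta$ preserves the maximal ideal. It therefore preserves every valuation ring over $\co$ in a finite extension of $\BC(X)$, together with its maximal ideal.

Choose a finite extension $K'/K$, with sufficiently divisible ramification, over which $A$ has semi-abelian reduction and $a$ is defined as a map to $A$. Let $\co'$ be a valuation ring over $\co$ in the compositum $K'\BC(X)$. By Abhyankar's lemma, $\co'$ has ramification index $1$ over $\co'\cap K'$. By~\cite[7.2, Theorem\,1]{BLR}, $a$ extends to an $\co'$-point of the N\'eron model. Thus the invariant forms on that model pull back to regular relative forms, and their values on $\eta$ lie in $\co'$. This proves the claim.

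For $\Gamma\ne E$, it remains to recall that $\xi$ preserves the valuation ring. For $\Gamma=E$, we have $s=u^{-k}da(\eta)$, and each application of $\xi$ lowers the order by at most $k$, see~\eqref{eq:log}.
\end{proof}

\begin{thm}\label{thm:bound}
Suppose that the datum is non-degenerate, and set $D=\binom{b+2}{2}\binom{p+2}{2}M_p\,k$.
\begin{itemize}
\item[\sf (i)] The field $K$ is generated by quotients of polynomials of degree at most $D$.
\item[\sf (ii)] If $F_1,\dots,F_b\in K$ are homogeneous polynomials whose differentials are independent outside codimension $2$, then $\sum_i\deg F_i\le D$.
\end{itemize}
\end{thm}
\begin{proof}
{\sf (1)} {\it The Wronskian.} Let $\cG\subset V$ be the smallest $K$-subspace with $\sigma\in\cG\otimes_K\BF$. It lies in $K(1,C_1,\dots,C_l)\oplus\Lie A$, so $r:=\dim\cG\le p+1$. Choose a basis of $\cG$ and let $\gamma$ be its exterior product. The coordinates of $\sigma$ in this basis are linearly independent over $K=\BF^\xi$. Hence their Wronskian $W\in\BF$ is nonzero, and
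\[
\sigma\wedge\xi\sigma\wedge\dots\wedge\xi^{r-1}\sigma=W\gamma .
\]
Set $\kappa=\binom{p+2}{2}k$. By Lemma~\ref{lm:poles},
\begin{equation}\label{eq:W}
\ord_\Gamma W+\ord_\Gamma\gamma\ge0\quad(\Gamma\ne E),\qquad \ord_EW+\ord_E\gamma\ge-\kappa .
\end{equation}

{\sf (2)} {\it The adjoint system.} Take $B$ and $L$ as in Lemma~\ref{lm:nef}. For general $t$, the vectors of $\cG_t$ with first coordinate $1$ form the set $\{(1,C_1,\dots,C_l)\}\times S_t$. By non-degeneracy, there is a point at which $\cG_t$ has nonzero derivative in every direction. Hence $L$ is big, by Lemma~\ref{lm:nef}{\sf (ii),(iii)}.

We use Koll\'ar's form of the Angehrn--Siu theorem~\cite[Theorem\,5.9]{Ko}. If $M$ is an integral nef and big divisor on a smooth projective variety $B$ of dimension $b$, then $|K_B+\binom{b+2}{2}M|$ defines a map that is birational onto its image. Here $K_B$ is the canonical divisor. Put $m=\binom{b+2}{2}M_p$. Then the quotients of the rational $b$-forms $\tau\in H^0(B,K_B+mL)$ generate $K$.

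{\sf (3)} {\it Pulling back.} The rational map $f\colon\hat X\dashrightarrow B$ is defined at the generic point of each prime divisor $\Gamma$. Therefore $\ord_\Gamma f^*\tau\ge m\ord_\Gamma\gamma$. By~\eqref{eq:W}, the form $W^mf^*\tau$ is polynomial, with a pole of order at most $m\kappa=D$ along $E$. So its degree is at most $D$.

These forms are proportional over $K$. Choose a monomial $dx_{i_1}\wedge\dots\wedge dx_{i_b}$ that occurs in one of them, and let $P_\tau\in R$ be its coefficient in $W^mf^*\tau$. Then $\tau'/\tau=P_{\tau'}/P_\tau$, which proves {\sf (i)}.

In the situation of {\sf (ii)}, write $W^mf^*\tau=g\,dF_1\wedge\dots\wedge dF_b$ with $0\ne g\in\BC(X)$. The Jacobian minors are coprime, so $g\in R$. Hence $\sum_i\deg F_i\le D$.
\end{proof}

\section{The genus of a regular subalgebra}

In this section, we bound the values of holomorphic $1$-forms on a vector field tangent to the level sets. For plane curves and the Hamiltonian field, the next result reduces to the classical description of differentials of the first kind by adjoint polynomials.

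\begin{prop}\label{prop:adj}
Let $F_1,\dots,F_b\in R$ be homogeneous. Suppose that the open set $X^\circ$ where their differentials are independent has complement of codimension $\ge2$. Let $\xi$ be a vector field of weight $\le k$ that kills all $F_i$. For general $c\in\BC^b$, let $\beta$ be a holomorphic $1$-form on a smooth compactification of $X_c=X^\circ\cap\{F=c\}$. Then $\beta(\xi)$ is the restriction of a polynomial of degree $\le k-1$.
\end{prop}
\begin{proof}
Set $d_i=\deg F_i$ and $P=\Proj\BC[T_1,\dots,T_b,z]\supset\BC^b$, where $\deg T_i=d_i$. Let $X'\subset\hat X$ be a smooth open set, the union of $X^\circ$ and a dense open part of $E$, on which $F=(F_1,\dots,F_b)$ defines a morphism to $P$. The sets $U_i=\{T_i\ne c_iz^{d_i}\}$ are affine and cover $P\setminus\{c\}$. Put
\[
U=U_1\cap\dots\cap U_b,\qquad X^*=F^{-1}(U)\subset X',\qquad \cF=R^1F_*\BQ .
\]
Note that $X^*$ contains the generic point of $E$. We repeatedly use Artin's theorem: a constructible sheaf on an affine variety has no cohomology in degrees above the dimension.

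{\sf (1)} {\it Extending the class of $\beta$.} By Artin's theorem, the spectral sequence of the cover $\{U_i\}$ gives a surjection $H^b(U,\cF)\to H^{2b-1}(P\setminus\{c\},\cF)$. Since $F$ is a topological fibre bundle near $c$, there is an exact sequence
\[
H^{2b-1}(P\setminus\{c\},\cF)\longrightarrow H^1(X_c,\BQ)\longrightarrow H^{2b}(P,\cF).
\]
Over a dense open $P^\circ\subset\BC^b$, the first cohomology groups of the compactified fibres form a self-dual local subsystem $\cF_1\subset\cF$. It has no invariants, by the global invariant cycle theorem~\cite[4.1.1]{De} and the rationality of $X$. Hence $H^{2b}_{\rm cpt}(P^\circ,\cF_1)=0$, and the second arrow kills the stalk $(\cF_1)_c$. Thus this stalk lies in the image of $H^b(U,\cF)\to H^1(X_c,\BQ)$. Up to sign, the latter map is integration over a small torus $\{|T_i-c_i|=\epsilon\}$.

By Artin's theorem again, the Leray spectral sequence gives a map $H^b(U,\cF)\to H^{b+1}(X^*,\BQ)$. Its image restricts to zero on each smooth hypersurface $X^*\cap X^\circ\cap\{F_i={\rm const}\}$, because such a hypersurface lies over an affine variety of dimension $b-1$. Let $Q\subset H^{b+1}(X^*,\BQ)$ be the common kernel of all these restrictions. It is a mixed Hodge substructure. We have shown that the image of the iterated residue
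\[
\Res\colon Q\longrightarrow H^1(X_c,\BQ)(-b)
\]
contains $(\cF_1)_c$.

{\sf (2)} {\it Extending the form.} Morphisms of mixed Hodge structures are strict. Moreover, the $j$-th step of the Hodge filtration on $H^j$ of a smooth variety is the space of logarithmic $j$-forms, which injects into cohomology~\cite[2.3.5,\,3.2.13]{De}. Hence there is a logarithmic $(b+1)$-form $\Omega$ on $X^*$ with residue $\beta$ that restricts to zero on all hypersurfaces $F_i={\rm const}$. Thus $dF_i\wedge\Omega=0$ for all $i$. Locally on $X^\circ$ we can then write
\[
\Omega=\tilde\beta\wedge\Theta,\qquad\Theta=\frac{dF_1}{F_1-c_1}\wedge\dots\wedge\frac{dF_b}{F_b-c_b},
\]
where $\tilde\beta$ is regular and $\tilde\beta|_{X_c}=\pm\beta$. Contraction with $\xi$ gives $\iota_\xi\Omega=g\,\Theta$, where $g=\tilde\beta(\xi)$ is a well-defined regular function on $X^\circ$. By the codimension hypothesis, $g\in R$.

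{\sf (3)} {\it The degree.} Both $\Omega$ and $u^k\xi$ are regular along $E$, hence so is $u^kg\,\Theta$. The form $\Theta$ has a simple pole along $E$. Indeed, its residue there is, up to sign, the contraction of $\bigwedge_id\log F_i$ with the Euler field, and this is nonzero. Therefore $\ord_E(u^kg)\ge1$, i.e., $\deg g\le k-1$.
\end{proof}

\section{Linear flows and polynomial algebras of integrals}

Here we return to a datum as in Section~\ref{sect:bound}. If the flow is linear on $A$ and the integrals form a polynomial algebra, then a much smaller bound holds.

\begin{thm}\label{thm:poly}
Suppose that $\xi$ is homogeneous of weight $k$, that $\BF$ is stable under the grading action of\/ $\BC^*$, and that $s\in\Lie A$. Suppose also that $R\cap K=\BC[F_1,\dots,F_b]$ has fraction field $K$, with $F_i$ homogeneous of degree $d_i$. If $d_j>m_pk$, then the frequency vector $s(t)\in H_1(A_t,\BR)$ is locally independent of $F_j$.
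\end{thm}
\begin{proof}
Set $\gZ=R\cap K$. We may assume that $s\ne0$.

Let $\Delta\in\gZ$ be irreducible. Then some prime factor $\pi$ of $\Delta$ in $R$ satisfies $\pi R\cap\gZ=\Delta\gZ$. Otherwise, each such $\pi$ divides an element of $\gZ\setminus\Delta\gZ$, and a product $G$ of powers of these elements is divisible by $\Delta$ in $R$. Then $G/\Delta\in R\cap K=\gZ$, a contradiction. Applying Lemma~\ref{lm:poles} to $\Gamma=\{\pi=0\}$, we get $\ord_\Delta s\ge0$.

By {\bf (C)}, the function $\log\|s\|$ now extends to a plurisubharmonic function on $\BC^b$. In particular, $\|s\|$ is locally bounded. The group $\BC^*$ acts on the Albanese family and, by rigidity of abelian subvarieties, on $\{A_t\}$. This action preserves the Hodge norm, and $s$ has weight $k$. Hence
\[
\|s\|\le{\rm const}\cdot\max_i|F_i|^{k/d_i}.
\]
Restrict $s$ to a general line on which only $F_j$ varies. At infinity, $\log\|s\|=e\log|F_j|+o(\log|F_j|)$, where $e$ is a rational number with denominator at most $m_p$, by {\bf (A)} and {\bf (C)}. Since $e\le k/d_j<1/m_p$, we have $e\le0$. A subharmonic function on $\BC$ that is bounded above by $o(\log|F_j|)$ is constant. So $\|s\|$ is constant on the line. It remains to apply Lemma~\ref{lm:nef}{\sf (ii)} with $l=0$ and $\gamma=(1,s)$.
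\end{proof}

\section{Applications to {\sf PC} subalgebras, and examples}\label{sect:appl}

\subsection{Proof of the main theorem}
We use the notation of Section~\ref{subs:results}. Let $\xi$ be the Hamiltonian field of $H$, and let $\xi_1,\dots,\xi_n$ be the frame dual to $\alpha_1,\dots,\alpha_n$. Let $A$ be the abelian variety in the definition of the genus. Since $\xi$ commutes with all $\xi_j$, we have $\alpha_i(\xi)\in K$.

\begin{lm}\label{lm:kolm}
If $H$ is non-degenerate, then $\BF^\xi=K$ and the datum $(\xi,\BF,\{C_i\},A)$ is non-degenerate.
\end{lm}
\begin{proof}
Let $T_t\subset Y_t$ be the real Liouville tori. By Kolmogorov's condition, the flow has dense orbits on almost all of them. Each $T_t$ is Zariski dense in $Y_t$. Hence any $g\in\BF^\xi$ is constant on a Zariski dense set of fibres, and so $g\in K$.

The frequency vector $\omega(t)\in H_1(T_t,\BR)$ is determined by
\begin{equation}\label{eq:freq}
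\int_{\omega(t)}\alpha_i=\alpha_i(\xi),\qquad i=1,\dots,n .
\end{equation}
The period matrix of the $\alpha_i$ on $T_t$ is invertible. So~\eqref{eq:freq} extends $\omega$ to a holomorphic map with values in $H_1(T_{t_0},\BC)$, on a complex neighbourhood of a general real point $t_0$. By hypothesis, $(C_1,\dots,C_l,\omega)$ is an immersion at $t_0$.

Suppose that the $C_i$ and $S_t$ have zero derivative at $t_0$ along a path $t(\lambda)$, $\lambda\in\BR$, with $t(0)=t_0$. The vector $a_*\omega(t_0)$ is the mean value of $s$ over $T_{t_0}$, so it lies in $S_{t_0}$. We can therefore choose $\nu(\lambda)\in S_{t(\lambda)}$ with $\nu(0)=a_*\omega(t_0)$ and $\nu'(0)=0$. The form $\alpha_i$, regarded as a form on $A_t$, takes the constant value $\alpha_i(\xi)$ on $S_t$. By~\eqref{eq:freq}, its period on $\nu(\lambda)-a_*\omega(t(\lambda))$ vanishes for all $\lambda$. Differentiating at $\lambda=0$, we see that all $\alpha_i$ have zero period on the derivative of $\omega$. So this derivative is zero, and $t'(0)=0$.
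\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part {\sf (i)} and the first inequality in {\sf (ii)} follow from Lemma~\ref{lm:kolm} and Theorem~\ref{thm:bound}.

For the second inequality, let $\mathcal H$ be the $K$-space of $1$-forms of the first kind of $\BF/K$. Such forms pull back to forms of the first kind on the level sets in $\q^*$. By Proposition~\ref{prop:adj}, on a general level set the functions $1$ and $\beta(\xi)$, $\beta\in\mathcal H$, are polynomials of degree $\le d-2$. Elements of $\BF$ that are linearly independent over $K$ stay independent on a general fibre. Hence the $K$-linear map
\[
\mathcal H\to\BF/K,\qquad\beta\mapsto\beta(\xi)\bmod K,
\]
has rank at most $\binom{\dim\q+d-2}{d-2}-1$. Let $\beta$ lie in its kernel. As $\beta$ is closed, $\xi(\beta(\xi_i))=\xi_i(\beta(\xi))=0$. Thus $\beta(\xi_i)\in\BF^\xi=K$, and $\beta$ is a $K$-linear combination of $\alpha_1,\dots,\alpha_n$. Since $p\le\dim\mathcal H$, we obtain {\sf (ii)}.

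In {\sf (iii)}, the forms $\alpha_i$ span $(\Lie A)^*$, whence $s\in\Lie A$. Any element of $K$ becomes integral over $\gZ$ after multiplication by a nonzero element of $\gZ$. The product lies in $\gS(\q)$ by normality, hence in $\gZ$. So $K$ is the fraction field of $\gZ$, and $\gS(\q)\cap K=\gZ$. Apply Theorem~\ref{thm:poly} with $k=d-1$; the $C_i$ play no role there. By Lemma~\ref{lm:kolm}, the frequency vector depends on each $H_j$. Hence $\deg H_j\le m_n(d-1)$.
\end{proof}

\begin{cl}
Fix $\q$, $\h$, $C_1,\dots,C_l$, and an irreducible algebraic family of Hamiltonians in $\gS(\q)^\h$. Consider the members that satisfy the hypotheses of Theorem~\ref{thm:main} with $\gZ$ regular, or with $p$ below a fixed bound. Either they lie in a proper closed subset of the family, or the general member is Liouville integrable by rational functions.
\end{cl}
\begin{proof}
One value of $D$ serves all these members. Consider the condition that $H$ commutes with $b$ independent, commuting, $\h$-invariant quotients of polynomials of degree $\le D$. By Chevalley's theorem it is constructible, and a dense constructible set contains a dense open one.
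\end{proof}

\subsection{Two examples}
In both examples, $\xi$ is a homogeneous quadratic vector field, $\BF=\BC(X)$, and $l=0$.

\begin{ex}[the genus is needed]
Let $F=xy(x+y)^{2p-1}$ and $\xi=(x+y)^{2-2p}(F_y\partial_x-F_x\partial_y)$. Then $K=\BC(F)$, so every non-constant integral has degree at least $2p+1$. In the coordinates $z=x+y$ and $w=(x-y)z^p$, the curve $F=1$ is $w^2=z(z^{2p+1}-4)$, of genus $p$. Let $A$ be the Jacobian of the general level curve. The time form is a multiple of $z^{p-1}dz/w$, which is of the first kind. Hence $0\notin S_t$. The grading action rescales $S_t$, so the datum is non-degenerate. For $p\ge2$, the differential $dF$ vanishes on a divisor.
\end{ex}

\begin{ex}[non-degeneracy is needed]
For $j\ge1$, extend the Euler top by one linear equation:
\[
\dot x_1=x_2x_3,\qquad\dot x_2=x_1x_3,\qquad\dot x_3=x_1x_2,\qquad\dot y=-jx_3y .
\]
The field $K$ is generated by $x_1^2-x_2^2$, $x_1^2-x_3^2$ and $y(x_1+x_2)^j$. The general level sets are affine elliptic curves on which the flow is linear, and their degrees tend to infinity with $j$. The frequency vector does not depend on the third integral.
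\end{ex}

\end{document}
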